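\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pS}{p_{\mathrm S}}
\newcommand{\pC}{p_{\mathrm C}}

\begin{document}

\title{Sharp lifespan of the critical semilinear wave equation with scattering damping and short range potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
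\maketitle

\begin{abstract}
We consider $u_{tt}-\Delta u+D(x)u_t+V(x)u=|u|^p$ in dimensions $n\ge2$, with a nonnegative scattering damping and a nonnegative short range potential of arbitrary size. Ikeda, Tu and Wang showed that at the Strauss exponent the lifespan is at most $\exp(C\eps^{-p(p-1)})$. We prove the matching lower bound in every dimension, and global existence between the Strauss and the conformal exponent, when the derivatives of $D$ and $V$ decay at the natural rate. For $n\ge9$ the lower bound appears to be new even if $D=V=0$. We also show that decay of the coefficients alone is not enough. For every $p$ in this range there is a smooth scattering damping for which arbitrarily small solutions blow up in polynomial time.
\end{abstract}

\section{Introduction and main results}

Small solutions of
\[
u_{tt}-\Delta u=|u|^p,\qquad (t,x)\in(0,\infty)\times\R^n,\quad n\ge2,
\]
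change their behavior at the Strauss exponent $\pS(n)$, the positive root of $(n-1)p^2-(n+1)p-2=0$. Blow-up for $p\le\pS(n)$ is due to John \cite{John}, Glassey \cite{Gl}, Sideris \cite{Si}, Schaeffer \cite{Sch}, Yordanov and Zhang \cite{YZ} and Zhou \cite{Zh07}. Global existence between $\pS(n)$ and the conformal exponent
\[
\pC(n)=\frac{n+3}{n-1}
\]
was established in all dimensions by Georgiev, Lindblad and Sogge \cite{GLS}; see also Tataru \cite{Ta}.

At $p=\pS(n)$ the lifespan $T_\eps$ for data of size $\eps$ is expected to satisfy $\ln T_\eps\simeq\eps^{-p(p-1)}$. Zhou \cite{Zh92,Zh93} proved this for $n=2,3$. In higher dimensions the upper bound is due to Takamura and Wakasa \cite{TW}; see also \cite{ZH}. The lower bound was obtained by Li and Zhou \cite{LZ} for $n=4$, and by Lindblad and Sogge \cite{LS} for $n\le8$ or for radial data. To our knowledge it has remained open for general data when $n\ge9$.

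We study the perturbed problem
\begin{equation}\label{eq:main}
\begin{cases}
u_{tt}-\Delta u+D(x)u_t+V(x)u=|u|^p,& (t,x)\in(0,T)\times\R^n,\\
u(0,x)=\eps f(x),\quad u_t(0,x)=\eps g(x),& x\in\R^n,
\end{cases}
\end{equation}
where, with $\jx=1+|x|$,
\begin{equation}\label{eq:decay}
0\le D\le C_0\jx^{-\beta},\qquad 0\le V\le C_0\jx^{-\gamma},\qquad \beta>1,\ \gamma>2.
\end{equation}
Such a damping does not prevent scattering \cite{Mo}, and the critical exponent has been expected to remain $\pS(n)$; see \cite{ITY,NSW,LLTW,ITW}. Blow-up was proved by Lai and Tu \cite{LT} and by Lai, Liu, Tu and Wang \cite{LLTW} under additional assumptions. Ikeda, Tu and Wang \cite{ITW} then treated the critical case under \eqref{eq:decay} alone.

Existence results near $\pS(n)$ are confined to low dimensions. Metcalfe and Wang \cite{MW} proved global existence for $n=3,4$, allowing a small damping. Adamson, Metcalfe and Wang \cite{AMW} proved it for $n=3$, $V=0$ and $D=a\jx^{-\beta}$ with any $a>0$. For critical problems on asymptotically flat backgrounds, Wang \cite{Wa} obtained the sharp lower bound for $n=4$ and the weaker bound $\exp(c\eps^{-2\sqrt2})$ for $n=3$.

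The purpose of this paper is to decide whether the lifespan estimate of \cite{ITW} is sharp and whether $\pS(n)$ is critical for \eqref{eq:main}. Throughout, $f\in H^1(\R^n)$ and $g\in L^2(\R^n)$ are real and supported in a ball $B_R$.

\begin{defn}
An energy solution of \eqref{eq:main} on $[0,T)$ is a function
\[
u\in C([0,T),H^1)\cap C^1([0,T),L^2)\cap L^p_{\rm loc}([0,T)\times\R^n),
\]
supported in $\{|x|\le t+R\}$, which takes the data and solves the equation in the sense of distributions. The lifespan $T_\eps$ is the supremum of all $T$ for which an energy solution exists.
\end{defn}

\begin{thmA}[Ikeda, Tu and Wang {\cite[Theorem 1.1]{ITW}}]
Let $n\ge2$ and $p=\pS(n)$, and assume \eqref{eq:decay}. If $f,g\ge0$ and $(f,g)\not\equiv(0,0)$, then $T_\eps\le\exp(C\eps^{-p(p-1)})$ for all small $\eps>0$.
\end{thmA}

Our first result assumes that $D$ and $V$ are smooth away from the origin, with
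\begin{equation}\label{eq:symbol}
|\pa^\alpha D|\le C_\alpha|x|^{-|\alpha|}\jx^{-\beta},\qquad
|\pa^\alpha V|\le C_\alpha|x|^{-|\alpha|}\jx^{-\gamma}\qquad\text{for all }\alpha .
\end{equation}
This covers the model coefficients $\mu_1\jx^{-\beta}$ and $\mu_2\jx^{-\gamma}$. No smallness or symmetry is required.

\begin{thm}[Sharp lifespan and global existence]\label{thm:1}
Let $n\ge2$, and assume \eqref{eq:decay} and \eqref{eq:symbol}. For all sufficiently small $\eps>0$ the following hold.
\begin{itemize}
\item[(i)] If $p=\pS(n)$, then $T_\eps\ge\exp(c\eps^{-p(p-1)})$, whatever the signs of $f$ and $g$. Hence, for data as in Theorem A,
\[
\exp\big(c\eps^{-p(p-1)}\big)\le T_\eps\le\exp\big(C\eps^{-p(p-1)}\big).
\]
\item[(ii)] If $\pS(n)<p<\pC(n)$, then $T_\eps=\infty$.
\end{itemize}
\end{thm}

One would like to drop \eqref{eq:symbol}, as Theorem A does. Both parts of Theorem \ref{thm:1} then become false, in every dimension.

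\begin{thm}[Blow-up above the Strauss exponent]\label{thm:2}
Let $n\ge2$, $\pS(n)\le p<\pC(n)$ and $V=0$. There are $\beta>1$ and $C>0$, depending only on $n$ and $p$, with the following property. For any $(f,g)\not\equiv(0,0)$ there are $D\in C^\infty(\R^n)$ with
\[
0\le D\le\jx^{-\beta},\qquad |\pa^\alpha D|\le C_\alpha\jx^{-\beta}\quad\text{for all }\alpha,
\]
and a sequence $\eps_k\to0$, such that $T_{\eps_k}\le\eps_k^{-C}$.
\end{thm}

\begin{rem}
Thus the bound in Theorem A cannot be improved, but it does not describe the lifespan for all coefficients satisfying \eqref{eq:decay}. The upper bound in Theorem \ref{thm:1}(i) is quoted from \cite{ITW}. We do not determine the least regularity under which Theorem \ref{thm:1} holds, and we do not treat $p\ge\pC(n)$.
\end{rem}

The proof of Theorem \ref{thm:1} rests on a dyadic endpoint form of the weighted Strichartz estimates of \cite{GLS,Ta}, which we prove for the perturbed operator. Those papers use the space $L^{p+1}$. We use $L^q$ with $q>p+1$ and spend the extra integrability on the angular localization given by finite speed of propagation. This leaves exactly one logarithmic loss, as in the pointwise iteration of \cite{John,Zh92}. The dispersive estimate that we need is derived by commuting vector fields, in the spirit of Klainerman \cite{Kl}.

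The damping in Theorem \ref{thm:2} consists of weak oscillating layers. Each layer turns a small part of the outgoing wave into a better collimated beam, by the two-wave coupling known for thick holograms \cite{Ko}. After finitely many layers the beam is too strong for the a priori bounds given by the test function method \cite{MP,YZ}.

Section 2 studies the resolvent and proves the dispersive estimate. Section 3 contains the weighted estimates. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections 4 and 5. The appendix deals with regularity and uniqueness. We write
\[
m=\tfrac{n-1}2,\qquad r=|x|,\qquad P=\pa_t^2-\Delta+D\pa_t+V,
\]
and $P^{-1}$ for the forward solution operator. In Sections 2--4 we assume \eqref{eq:decay} and \eqref{eq:symbol}.

\section{Estimates for the resolvent $G(s)$}

For $\re s>0$ let $P(s)=s^2-\Delta+sD+V$ and $G(s)=P(s)^{-1}$. The kernel of $G(s)$ is symmetric.

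\subsection{Local energy bounds}

Define the dual pair of norms
\[
\|v\|_*=\sup_{x,\ell}\ell^{-1/2}\|v\|_{L^2(B(x,\ell))},\qquad
\|h\|_\flat=\inf\sum_i\ell_i^{1/2}\|h_i\|_2 .
\]
The infimum is over all decompositions $h=\sum h_i$ with $h_i$ supported in a ball of radius $\ell_i$. The trace inequality gives $\|v\|_*\les\|v\|_{H^1}$. For $\sigma>1$ we have $\|\jx^{-\sigma/2}v\|_2\les\|v\|_*$ and $\|\jx^{-\sigma/2}h\|_\flat\les\|h\|_2$. We use the Agmon--H\"ormander estimate in its scale and translation invariant form \cite{AH,RV}:
\begin{equation}\label{eq:AH}
|s|\,\|(s^2-\Delta)^{-1}h\|_*\les\|h\|_\flat,\qquad\re s>0 .
\end{equation}

\begin{lem}\label{lem:LE}
Under \eqref{eq:decay} alone, $|s|\,\|G(s)h\|_*\le C\|h\|_\flat$ for $\re s>0$, where $C=C(n,\beta,\gamma,C_0)$.
\end{lem}

\begin{proof}
First let $D=0$. For large $|s|$ the term $Vv$ is absorbed in \eqref{eq:AH}. For bounded $|s|$ we rescale to $|s|=1$, after which $0\le V\le Cr^{-\gamma}$. If the bound fails, there are sequences with
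\[
(s_k^2-\Delta+V_k)v_k=h_k,\qquad\|v_k\|_*=1,\qquad\|h_k\|_\flat\to0,\qquad s_k\to s,
\]
and $V_k\to V$ weakly$^*$ in $L^\infty_{\rm loc}(\R^n\setminus\{0\})$. Since $V_k\ge0$, Caccioppoli's inequality bounds $v_k$ in $H^1_{\rm loc}$. So we may assume $v_k\to v$ in $L^2_{\rm loc}$.

Apply \eqref{eq:AH} to $\zeta v_k$, where $\zeta$ cuts off to $r\ge\rho$ and $\rho$ is so large that $\zeta V_kv_k$ contributes at most $\frac12$. We get $1\le\frac12+o(1)+C\|v_k\|_{L^2(B_{3\rho})}$, so $v\ne0$. If $\re s>0$, coercivity gives $v_k\to0$ in $H^1$, a contradiction.

If $s=\pm i$, the equation for $\zeta v_k$ shows that $v$ satisfies the radiation condition. Multiplying by $\chi\bar v_k$ with $\chi\in C_c^\infty$ and taking imaginary parts shows that $v$ has zero flux. Such a solution is square integrable near infinity \cite{Ag}, hence vanishes there \cite{Ka}. Unique continuation in $\R^n\setminus\{0\}$ gives $v=0$, again a contradiction.

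For general $D$ put $G_V=(s^2-\Delta+V)^{-1}$. Then
\[
G=G_V-sG_VD^{1/2}\big(1+sD^{1/2}G_VD^{1/2}\big)^{-1}D^{1/2}G_V .
\]
As $\re(sG_V)\ge0$, the middle inverse has norm at most $1$ on $L^2$. The lemma follows.
\end{proof}

By Plancherel's theorem in $t$, if $F$ is supported in $r\le\ell'$, then
\begin{equation}\label{eq:LEt}
\|\pa_tP^{-1}F\|_{L^2(\R\times B_\ell)}\les(\ell\ell')^{1/2}\|F\|_{L^2}.
\end{equation}
If $V\not\equiv0$, Hardy's inequality (with Poincar\'e's inequality when $n=2$) gives
\begin{equation}\label{eq:Hardy}
\int H|v|^2\les\int|\nabla v|^2+V|v|^2,\qquad H=\big(\jx\ln(2+r)\big)^{-2},
\end{equation}
for compactly supported $v$. Put $\varpi=\jx^{-\gamma}$ if $V\not\equiv0$, and $\varpi=0$ otherwise.

\begin{lem}\label{lem:LEV}
If $v=G(s)(h_1+\varpi^{1/2}h_2)$, then
\[
|s|^{1/2}\|v\|_*+\|\varpi^{1/2}v\|_2\les|s|^{-1/2}\|h_1\|_\flat+\|h_2\|_2 .
\]
\end{lem}

\begin{proof}
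Multiply the equation by $\chi^2\bar v$, where $\chi$ cuts off to $r\les1/|s|$, take the real part and use \eqref{eq:Hardy}. For $r\gtrsim1/|s|$ use $\varpi\le r^{-2}$. This gives
\[
\|\varpi^{1/2}v\|_2\les|s|^{1/2}\|v\|_*+|s|^{-1/2}\|h_1\|_\flat+\|h_2\|_2 .
\]
With Lemma \ref{lem:LE} this settles the case $h_2=0$. By duality, $|s|^{1/2}\|G\varpi^{1/2}h_2\|_*\les\|h_2\|_2$. The displayed inequality now settles the case $h_1=0$.
\end{proof}

\subsection{Pointwise bounds at a fixed frequency}

In this subsection we rescale a frequency $\mu>0$ to $1$. Thus $D$ and $V$ stand for $\mu^{-1}D(x/\mu)$ and $\mu^{-2}V(x/\mu)$, and $\re s>0$, $\frac12\le|s|\le4$. All constants are independent of $\mu$. Put
\[
W=sD+V,\qquad\omega=\mu^{-1}\langle x/\mu\rangle^{-\beta}+\mu^{-2}\varpi(x/\mu).
\]
Then $D\les1/r$, the weight $\omega$ is radially decreasing, and $\int_c^\infty\omega\,dr\les_c1$.

Given $x_0$, let $Z^k$ denote any product of $k$ factors chosen from the rotation fields about $x_0$ and
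\[
S=s\pa_s-(x-x_0)\cdot\nabla .
\]
The rotations commute with $s^2-\Delta$, and $(s^2-\Delta)S=(S-2)(s^2-\Delta)$. Fix a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $B_1$ and $\zeta=1$ outside $B_2$. We consider two situations:
\begin{itemize}
\item[(a)] $x_0=0$, $A\ge1$, $W'=W$, $\omega'=\omega$;
\item[(b)] $1\le b\le|x_0|/8$, $A=|x_0|/b$, $W'=\zeta(x/b)W$, $\omega'=\omega1_{r\ge1}$.
\end{itemize}
In both cases $|Z^kW'|\les A^k\omega'$. Moreover, by Lemma \ref{lem:LEV} in case (a) and Lemma \ref{lem:LE} in case (b),
\begin{equation}\label{eq:LEw}
(s^2-\Delta+W')w=h_1+\omega'^{1/2}h_2
\quad\Longrightarrow\quad
\|w\|_*+\|\omega'^{1/2}w\|_2\les\|h_1\|_\flat+\|h_2\|_2 .
\end{equation}

\begin{lem}\label{lem:KS}
Let $h(s,x)$ be holomorphic in $s$, smooth, and supported in a ball $B$ of radius $\ell_0$. Put $w=(s^2-\Delta+W')^{-1}h$ and
\[
N=\ell_0^{1/2}\sup_s\sum_{k\le k_1}A^{m-k}\|Z^kh\|_2 .
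\]
Then
\begin{align}
\|Z^kw\|_*&\les NA^{k-m},&&k\le k_1,\label{eq:KS1}\\
|Z^kw(x)|&\les NA^k|x-x_0|^{-m},&&k\le k_1-n-2,\quad|x-x_0|\ge A/2 .\label{eq:KS2}
\end{align}
\end{lem}

\begin{proof}
Since $\re s>0$, all functions decay exponentially and we may commute. We obtain
\begin{equation}\label{eq:comm}
|(s^2-\Delta+W')Z^kw|\les\sum_{j\le k}|Z^jh|+\omega'\sum_{j<k}A^{k-j}|Z^jw| .
\end{equation}
Induction with \eqref{eq:LEw} gives \eqref{eq:KS1}, and the same bound for $\|\omega'^{1/2}Z^kw\|_2$.

Let $\rho=|x-x_0|$ and $\ell=\rho/(4A)\ge1/8$. For a function $\psi$ of one variable,
\[
|\psi(0)|\les\int_{-\ell}^{\ell}\big(\ell^{-1}|\psi|+|\psi''-s^2\psi|\big).
\]
To see this, integrate the first order equations for $\psi'\pm s\psi$, each from the side where the exponential factor is bounded, and use $\int|\psi'|\les\int|\psi|+|\psi''|$.

Let $\Gamma$ be the cap of radius $\ell$ centered at $x$ on the sphere $\pa B(x_0,\rho)$. Apply the inequality to $|\cdot-x_0|^mZ^kw$ along the rays from $x_0$ through $\Gamma$. The weight $\omega'+\ell_0^{-1}1_B$ has bounded integral on these segments; in case (a) they stay away from the origin. By \eqref{eq:comm} and the Cauchy--Schwarz inequality,
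\[
\|Z^kw\|_{L^2(\Gamma)}\les NA^{k-m}+\ell\rho^{-2}\sum_{j\le k+2}\|Z^jw\|_*\les NA^{k-m}.
\]
On $\Gamma$, tangential derivatives multiplied by $\ell$ are controlled by rotations divided by $A$. Sobolev's inequality on $\Gamma$ gives $|Z^kw(x)|\les\ell^{-m}NA^{k-m}$, which is \eqref{eq:KS2}.
\end{proof}

\begin{lem}\label{lem:dec}
Fix a small $c>0$. Let $h$ be holomorphic in $s$ and supported in $B(y,1)\setminus B_c$, with $|\pa_s^k\pa_x^\alpha h|\le C_{k,\alpha}$. Then, uniformly in $y$, $G(s)h$ is a finite sum of functions $w_j$ with
\[
|\pa_s^kw_j(x)|\les\kappa_j\,a_j(x)^{k-m}\quad(k\le n),\qquad a_j(x)\ge1,\qquad\sum_j\kappa_j\les1,
\]
where $a_j$ and $\kappa_j$ do not depend on $s$.
\end{lem}

\begin{proof}
We begin with a consequence of Lemma \ref{lem:KS}. Put $a=A+|x-x_0|$. Suppose that the source there satisfies $N\les\kappa$ for every $k_1$, and that its derivatives $\pa_x^\alpha S^k$ are $O(\kappa A^ka^{-m})$. By \eqref{eq:KS1} and \eqref{eq:KS2}, $S^kw$ is $O(\kappa A^ka^{-m})$ in $L^2$ of each unit ball. Interior elliptic estimates give the same pointwise bound for $\pa_x^\alpha S^kw$. As $s\pa_s=S+(x-x_0)\cdot\nabla$, we get
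\begin{equation}\label{eq:ds}
|\pa_x^\alpha\pa_s^kw|\les\kappa\,a^{k-m}.
\end{equation}
In case (a) this argument applies for $r\ge c/4$. If the source vanishes on $B_c$, then \eqref{eq:ds} with $\alpha=0$ extends to $B_{c/2}$ by induction on $k$. Indeed, $\re W\ge0$, so Kato's inequality and the maximum principle give
\[
\sup_{B_{c/2}}|v|\les\sup_{\pa B_{c/2}}|v|+\sup_{B_{c/2}}r|P(s)v|,
\]
while $|P(s)\pa_s^kw|\les r^{-1}\sum_{j<k}|\pa_s^jw|$ on $B_{c/2}$.

If $|y|\le100$, the lemma follows from case (a) with $A=1$. Otherwise let $\rho=|y|$, $x_0=y$ and $b_j=2^{-j}\rho/8$ for $0\le j\le j_*$, where $1\le b_{j_*}<2$. Put
\[
A_j=\rho/b_j,\qquad W_j=\zeta(x/b_j)W,\qquad v_j=(s^2-\Delta+W_j)^{-1}h .
\]
Set $w_0=v_0$ and $\kappa_0=1$. For $j\ge1$ set $w_j=v_j-v_{j-1}$ and $\kappa_j=b_j\omega(b_j)$. Then $\sum\kappa_j\les1$, and
\[
(s^2-\Delta+W_j)w_j=h_j:=(W_{j-1}-W_j)v_{j-1},\qquad\supp h_j\subset\{b_j\le r\le4b_j\}.
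\]
Fix $k_1\ge2n+2$, and let $N_j$ be the quantity $N$ for $h_j$ and $A_j$, with $h_0=h$. For $i<j$ and $k\le k_1$,
\[
\|Z^kw_i\|_{L^2(B_{4b_j})}\les N_i\,b_j^{1/2}A_j^{k-m}.
\]
This follows from \eqref{eq:KS1} if $k\ge m$ and from \eqref{eq:KS2} if $k<m$, since $A_i\le A_j$ and $|x-y|\ge\rho/2$ on $B_{4b_j}$. Hence $N_j\le C\kappa_j\sum_{i<j}N_i$. As $N_0\les1$ and $\prod(1+C\kappa_j)\les1$, we conclude that $N_j\les\kappa_j$.

Near $\supp h_j$ the function $v_{j-1}$ solves a homogeneous equation, and $S^kv_{j-1}=O(A_j^k\rho^{-m})$ by \eqref{eq:KS2}. Elliptic estimates give $|\pa_x^\alpha S^kh_j|\les\kappa_jA_j^k\rho^{-m}$. So \eqref{eq:ds} holds for $w_j$, with $\kappa=\kappa_j$ and $a=A_j+|x-y|$.

Finally, let $\zeta_0=\zeta(x/4)$. Since $W_{j_*}=W$ on $\supp\zeta_0$,
\[
Gh=\sum_j\zeta_0w_j+Gh',\qquad h'=[\Delta,\zeta_0]v_{j_*}.
\]
The function $h'$ is supported in $4\le r\le8$, and $|\pa_x^\alpha\pa_s^kh'|\les\rho^{k-m}$. Case (a) with $A=\rho$ gives \eqref{eq:ds} for $Gh'$, with $\kappa=1$ and $\alpha=0$.
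\end{proof}

\subsection{The dispersive estimate}

We return to the original variables. Below, $*$ denotes convolution in time.

\begin{prop}\label{prop:disp}
Let $\phi\in C_c^\infty(-1,1)$ and $\phi_\la(t)=\la\phi(\la t)$. The kernel of $F\mapsto\phi_\la*P^{-1}F$ satisfies
\[
|\mathcal K_\la(t,x,y)|\les\la^mt^{-m}\qquad\text{for }t\ge2/\la,\ \la>0 .
\]
\end{prop}

\begin{proof}
We first remove the singularity of $G(s)\delta_y$. Rescale $\mu$ to $1$, and put $B=B(y,c_0)$ and $\Gamma(x)=|x|^{3/2-n}$. The Dirichlet Green function of $-\Delta+V$ on $B$ is $O(\Gamma(x-z))$, since $V\ge0$. Also
\[
\Gamma(x-z)\Gamma(z-x')\les\Gamma(x-x')\big(\Gamma(x-z)+\Gamma(z-x')\big),\qquad
\int_B\Gamma(x-z)\big(1+|z|^{-1}\big)dz\les c_0^{1/2}.
\]
For small $c_0$ the Neumann series in $s^2+sD$ therefore converges. It yields a Dirichlet Green function $E(s;x,z)$ for $P(s)$, holomorphic in $|s|<8$ and $O(\Gamma(x-z))$.

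Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $y$, with $\supp\nabla\chi$ at distance $\gtrsim c_0$ from $y$, $0$ and $\pa B$. Then $h=[\Delta,\chi]E(s;\cdot,y)$ satisfies the hypotheses of Lemma \ref{lem:dec}, by interior estimates. Let $E_\mu$ and $h_\mu$ be the functions corresponding to $\chi E(s;\cdot,y)$ and $h$ in the original variables. We have $P(s)E_\mu=\delta_y-h_\mu$, so
\[
G(s)\delta_y=E_\mu+G(s)h_\mu .
\]
Moreover, $P(s)(E_\mu-E_{2\mu})=h_{2\mu}-h_\mu=O(\mu^n)$. The bound on $E$ shows that $E_\mu-E_{2\mu}=O(\mu^{n-2})$, and this function is holomorphic in $|s|<8\mu$.

Now let $s=1/t+i\tau$, and let $\mu$ run through $2^j/t$, $j\ge0$. Let $\theta_\mu(\tau)=\theta(\tau/\mu)$, where $\theta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Put $\vartheta_\mu=\theta_\mu-\theta_{\mu/2}$, except that $\vartheta_{1/t}=\theta_{1/t}$. Summation by parts gives, for $x\ne y$,
\begin{equation}\label{eq:split}
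G(s)\delta_y=\sum_\mu\vartheta_\mu G(s)h_\mu+\sum_\mu\theta_\mu(E_\mu-E_{2\mu}).
\end{equation}
The kernel $2\pi\mathcal K_\la$ is the integral in $\tau$ of \eqref{eq:split} times
\[
\int e^{s(t-t'/\la)}\phi(t')\,dt'=\Big(\frac\la s\Big)^n\int e^{s(t-t'/\la)}\phi^{(n)}(t')\,dt' .
\]
Here $t/2\le t-t'/\la\le3t/2$. In the first sum we use the left side if $\mu\le\la$ and the right side otherwise, and integrate by parts $0$ or $n$ times in $\tau$. By Lemma \ref{lem:dec}, the term with index $\mu$ is at most
\[
C\min\Big(1,\frac\la\mu\Big)^n\mu^{n-1}\sum_j\kappa_ja_j^{-m}\min\Big(1,\frac{a_j}{\mu t}\Big)^n
\les\min\Big(1,\frac\la\mu\Big)^n\mu^mt^{-m}.
\]
In the second sum, integration by parts bounds each term by $C\mu^{n-1}(\mu t)^{-n}$. The total is $O(\la^mt^{-m}+t^{1-n})=O(\la^mt^{-m})$.
\end{proof}

\section{Weighted estimates for $P^{-1}$}

Let $\eta=t-r$. For dyadic $1\le J\le K$ put
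\[
Q_{J,K}=\{J\le\eta<2J,\ K\le t<2K\}.
\]
These sets partition $\{\eta\ge1\}$. If $F$ is supported in $Q_{J',K'}$, then $P^{-1}F$ vanishes on $Q_{J,K}$ unless $J\ge J'$ and $K\ge K'$.

\subsection{The scaling energy}

Put $\dot w=w_t+mw/t$, $\pa_\pm w=\dot w\pm w_r$, $\tilde V=V+m(m+1)t^{-2}$, and
\[
e=\frac{t+r}4(\pa_+w)^2+\frac\eta4(\pa_-w)^2+\frac t2\big(|\nabla w|^2-w_r^2+\tilde Vw^2\big).
\]
Note that $e\gtrsim\eta|\nabla_{t,x}w|^2+w^2/t$ where $\eta\ge0$.

\begin{lem}\label{lem:S}
Let $\delta>0$ and $J\ge J'$. If $F\in L^2$ is supported in $Q_{J',K'}$ and $w=P^{-1}F$, then
\[
\sup_t\int_{\eta\le8J}e\,dx\les_\delta(1+J/K')^\delta\,\mathcal M,\qquad\mathcal M=J'K'\|F\|_2^2 .
\]
\end{lem}

\begin{proof}
We may take $F$ smooth. Let $Xw=t\dot w+rw_r=\eta\dot w+r\pa_+w$ and
\[
\mathbf j=(Xw)\nabla w+\tfrac x2\big(\dot w^2-|\nabla w|^2-\tilde Vw^2\big).
\]
Direct computation gives
\[
\pa_te-\operatorname{div}\mathbf j=(F-Dw_t)Xw+\big(V+\tfrac12x\cdot\nabla V\big)w^2,\qquad
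e+\mathbf j\cdot\frac xr\ge\frac t2(\pa_+w)^2 .
\]
Put $\Omega_T=\{t\le T\}\cap(\{t\le16J\}\cup\{\eta\le8J\})$. Let $\mathcal E(T)$ be the supremum of $\int e$ over the time slices of $\Omega_T$, plus the supremum of $\int t(\pa_+w)^2$ over its sections by cones $\eta=\text{const}$. Since $-Dw_t\eta\dot w\les Dw^2/t$, we have
\[
\mathcal E(T)\les\iint_{\Omega_T}|F||Xw|+\mathcal B,\qquad
\mathcal B=rD|w_t||\pa_+w|+Dw^2/t+\varpi w^2 .
\]
The term containing $F$ is $O(\mathcal M^{1/2}\mathcal E(T)^{1/2})$. Let $\sigma=\min(\beta-1,\gamma-2,\frac12)$. We fix a small $\delta_1$ and then a large $T_0$.

\emph{The region $t\le T_0$.} Here $\mathcal B\le C_{T_0}e$, because $\eta\ge1$ on $\supp w$. By Gronwall's inequality this region contributes at most $C_{T_0}\mathcal M$.

\emph{The region $t\ge T_0$, $r\ge t/2$.} Here $\mathcal B\les t^{-\sigma}|w_t||\pa_+w|+t^{-1-\sigma}e$. On $Q_{J_1,K_1}\cap\Omega_T$ we have $\|w_t\|_2^2\les(K_1/J_1)\mathcal E(T)$ and $\|\pa_+w\|_2^2\les(J_1/K_1)\mathcal E(T)$. Summing over $J_1\le K_1$, this region contributes $O(T_0^{-\sigma/2}\mathcal E(T))$.

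\emph{The region $t\ge T_0$, $r\le t/2$.} Here $t\le T':=\min(T,16J)$. Apply Hardy's inequalities to $w$ multiplied by a cutoff to $r\le3t/4$. This gives
\[
\int_{r\le t/2}\frac{Dw^2}t\les t^{-1-\sigma}\mathcal E(t),\qquad
\int_{r\le t/2}Hw^2\les\frac{\mathcal E(t)}t\quad(\text{if }V\not\equiv0).
\]
For some $\rho=\rho(\delta_1)$ we have $rD|w_t||\pa_+w|\les\delta_1e/t+C_{\delta_1}1_{r\le\rho}w_t^2$. By \eqref{eq:LEt}, $\iint_{r\le\rho}w_t^2\les\rho\mathcal M$.

It remains to treat $\varpi w^2$ when $V\not\equiv0$. As $\int^\infty H^{1/2}dr=\infty$, there is $\chi\in C_c^\infty(\R^n)$ with $|\nabla\chi|^2\le\delta_1H$ and $\varpi\le\delta_1H+CH\chi^2$. Take $T_0$ so large that $\supp\chi\subset B_{T_0/2}$. Multiplying the equation by $\chi^2w$ gives, on $[T_0,T']\times\R^n$,
\[
\iint|\nabla(\chi w)|^2+V\chi^2w^2=\iint\big(|\nabla\chi|^2w^2+\chi^2w_t^2+\chi^2wF\big)-\Big[\int\chi^2\big(ww_t+\tfrac12Dw^2\big)\Big]_{T_0}^{T'} .
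\]
By \eqref{eq:Hardy} and the preceding bounds,
\[
\int_{T_0}^{T'}\!\!\int_{r\le t/2}\varpi w^2\les\delta_1\int_{T_0}^{T'}\mathcal E(t)\frac{dt}t+C_{\delta_1}\Big(\mathcal M+\frac{\mathcal E(T)}{T_0}\Big).
\]

Altogether, for $T_0$ large,
\[
\mathcal E(T)\le C_{\delta_1}\mathcal M+C\delta_1\int_{K'\le t\le T'}\mathcal E(t)\frac{dt}t .
\]
Gronwall's inequality with $C\delta_1\le\delta$ completes the proof.
\end{proof}

\subsection{Dyadic Strichartz estimates}

\begin{prop}\label{prop:Str}
Let $2\le q<\frac{2(n+1)}{n-1}$, $\alpha=m(1-\frac2q)$ and $\delta>0$. If $F$ is supported in $Q_{J',K'}$, then
\[
\|P^{-1}F\|_{L^q(Q_{J,K})}\les(JK)^{\frac1q-\alpha}(J'K')^{\frac1q}(1+J/K')^\delta\|F\|_{L^{q'}} .
\]
\end{prop}

\begin{proof}
Assume $J\ge J'$, $K\ge K'$ and, by density, $F\in L^2$. We split the output and input times into pairs of intervals $(I,I')$. If $K\ge8K'$, take the single pair $I=[K,2K)$, $I'=[K',2K')$, and put $d=K/2$. If $K\le4K'$, use the Whitney decomposition of $\{t>t'\}$ into products of dyadic intervals of equal length $d\le2K$. In both cases $d\le t-t'\le4d$ on $I\times I'$.

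Fix a pair, and put $w=P^{-1}(1_{I'}F)$, $t_0=\inf I'$ and $\la_0=8/\min(d,J)$. Let $\mathcal N$ be the union of the translates in time, by at most $1/\la_0$, of $Q_{J,K}\cap\{t\in I\}$. On $\mathcal N$ we have $J/2\le\eta\le3J$ and $t\le\min(3K,t_0+5d)$. We claim that
\begin{equation}\label{eq:L2}
\|w_t\|_{L^2(\mathcal N)}+\la_0\|w\|_{L^2(\mathcal N)}\les d\,\Xi\,\|F\|_2,\qquad
\Xi=\Big(\frac{J'K'}{JK}\Big)^{1/2}(1+J/K')^\delta .
\end{equation}

If $K\ge8K'$, the bound for $w_t$ follows from Lemma \ref{lem:S}. If $K\le4K'$, let $e_0=\frac12(w_t^2+|\nabla w|^2+Vw^2)$. Since $e_0+w_tw_r\les e/t$,
\[
\frac d{dt}\int\eta e_0=\int(e_0+w_tw_r)+\int\eta(1_{I'}F-Dw_t)w_t\les\int\frac et+\int\eta|F||w_t| .
\]
Lemma \ref{lem:S}, with $2K'$ in place of $J$, bounds $\int e/t$ by $CJ'\|F\|_2^2$ for $t\le3K$. Integrating from $t_0$ gives $\int\eta e_0\les dJ'\|F\|_2^2$ at the times occurring in $\mathcal N$. The bound for $w_t$ follows.

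For $w$ itself, finite speed of propagation shows that $w=0$ on $\mathcal N$ unless $J\les J'+d$. It also shows that $w=\pa_tP^{-1}\tilde F$ on $\mathcal N$, where
\[
\tilde F=1_{\{\eta\le3J,\ t\le t_0+5d\}}\int_{-\infty}^t1_{I'}F\,dt' .
\]
When $J\les J'+d$,
\[
\|\tilde F\|_2^2\les\min(d,J)\min(d,J')\|F\|_2^2\les\la_0^{-2}(J'/J)\|F\|_2^2 .
\]
Finally, $\|\pa_tP^{-1}\tilde F\|_{L^2(\mathcal N)}\les d(K'/K)^{1/2}\|\tilde F\|_2$. This is \eqref{eq:LEt} if $K\ge8K'$, and the energy inequality otherwise. So \eqref{eq:L2} holds.

Take $\phi\in C_c^\infty(-\frac12,\frac12)$ with $\int\phi=1$, and write
\[
w=\phi_{\la_0}*w+\sum_{\la=2^j\la_0,\ j\ge1}(\phi_\la-\phi_{\la/2})*w .
\]
Restrict each term to $Q_{J,K}\cap\{t\in I\}$ and regard it as an operator acting on $F$. Since $\phi_\la-\phi_{\la/2}$ has mean zero, \eqref{eq:L2} bounds the $L^2\to L^2$ norm of the term with index $\la\ge\la_0$ by $C\Xi d/\la$. Proposition \ref{prop:disp} bounds its $L^1\to L^\infty$ norm by $C(\la/d)^m$. By interpolation, its $L^{q'}\to L^q$ norm is at most $C\Xi^{2/q}(d/\la)^{\frac2q-\alpha}$.

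The condition on $q$ means that $\frac2q-\alpha>0$. Summing in $\la$ gives $C\Xi^{2/q}(dJ)^{\frac2q-\alpha}$. For fixed $d$ the intervals have bounded overlap and $q'\le q$, so the sum over pairs obeys the same bound. Summing over $d\le2K$ proves the proposition.
\end{proof}

\section{The proof of Theorem \ref{thm:1}: regular coefficients}

Let $\pS(n)\le p<\pC(n)$, and fix $q$ with $p+1<q<\frac{2(n+1)}{n-1}$. Put $\kappa_p=m(p-1)-1$. The inequality $p\ge\pS(n)$ is equivalent to $\kappa_p\ge1/p$, with equality in the critical case. Since $q>p+1$, it follows that
\begin{equation}\label{eq:exp}
\alpha=m\Big(1-\frac2q\Big)>\frac1p,\qquad\alpha_1:=\frac{m(p-1)}q<\kappa_p .
\end{equation}
Let $\kappa=1/p$ if $p=\pS(n)$. Otherwise choose $\kappa$ with $1/p<\kappa<\min(\alpha,\kappa_p)$. Fix $\delta>0$ with $\alpha-\delta>\kappa$, and define
\[
[u]_{J,K}=K^m(JK^n)^{-1/q}\|u\|_{L^q(Q_{J,K})},\qquad
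[u]_J=\sup_K[u]_{J,K},\qquad\|u\|_X=\sup_JJ^\kappa[u]_J .
\]

\begin{lem}\label{lem:NL}
If $F$ is supported in $\{\eta\ge1\}$ and $|F|\le|u|^{p-1}|v|$, then
\[
\|P^{-1}F\|_X\les\sum_{J'}J'[u]_{J'}^{p-1}[v]_{J'} .
\]
\end{lem}

\begin{proof}
Let $F'=1_{Q_{J',K'}}F$ and $\mathsf a=J'[u]_{J'}^{p-1}[v]_{J'}$. Then
\[
J'\|F'\|_{q/p}\le(J'K'^n)^{p/q}K'^{-mp}\,\mathsf a,\qquad\frac1{q'}-\frac pq=1-\frac{p+1}q>0 .
\]
Proposition \ref{prop:Str} and H\"older's inequality give
\begin{equation}\label{eq:far}
[P^{-1}F']_{J,K}\les K'^{-\kappa_p}(K'/J)^{\alpha}(1+J/K')^\delta\,\mathsf a .
\end{equation}

This can be improved when $J\le K'/4$. Suppose that $(t,x)\in Q_{J,K}$ lies in the causal future of $(t',y)\in Q_{J',K'}$. Then $t'-y\cdot x/|x|\le t-|x|<2J$ and $|y|\ge K'/2$. So the angle between $x$ and $y$ is $O((J/K')^{1/2})$.

Split $Q_{J,K}$ into sectors of this aperture. On each of them, $P^{-1}F'$ depends only on the restriction of $F'$ to a comparable sector, of measure $O(J'K'^n(J/K')^m)$. Apply Proposition \ref{prop:Str} and H\"older's inequality in each sector, and sum using $\ell^{q/p}\subset\ell^q$. We gain the factor $(J/K')^{m(1-(p+1)/q)}$ in \eqref{eq:far}, that is,
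\[
[P^{-1}F']_{J,K}\les K'^{-\kappa_p}(K'/J)^{\alpha_1}\,\mathsf a\qquad(J\le K').
\]
By \eqref{eq:exp} and the choice of $\kappa$ and $\delta$,
\[
\sum_{K'\ge J}K'^{-\kappa_p}(K'/J)^{\alpha_1}+\sum_{K'<J}K'^{-\kappa_p}(K'/J)^{\alpha-\delta}\les J^{-\kappa}.
\]
Summing over $J'$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Translate time so that the data are given at $t_0=R+1$. Let $u_0$ solve the linear equation with these data, and put $u_0=0$ for $t<t_0$. It is supported in $\{\eta\ge1\}$. With a cutoff $\chi(t)$ equal to $1$ near $t_0$, we have $u_0=\chi u_0+P^{-1}F_0$, where $F_0$ has fixed compact support and $\|F_0\|_2\les\eps$. Sobolev's inequality and Proposition \ref{prop:Str} give
\[
[u_0]_J\les\eps J^{-\alpha+\delta}.
\]

For $w$ supported in $\{\eta\ge1,\ t_0\le t\le T\}$ let $\Phi(w)=1_{t\le T}P^{-1}|u_0+w|^p$. Put $N_T=\sum_{J\le T}J^{1-p\kappa}$. Since $\alpha-\delta>\kappa\ge1/p$, Lemma \ref{lem:NL} gives
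\begin{align*}
\|\Phi(w)\|_X&\le C_1\eps^p+C_1N_T\|w\|_X^p,\\
\|\Phi(w)-\Phi(\tilde w)\|_X&\le C_1\big(\eps^{p-1}+N_T(\|w\|_X+\|\tilde w\|_X)^{p-1}\big)\|w-\tilde w\|_X .
\end{align*}
So $\Phi$ is a contraction on the ball $\|w\|_X\le2C_1\eps^p$, provided that $\eps$ and $N_T\eps^{p(p-1)}$ are small enough. If $p=\pS(n)$, then $N_T\les\ln T$ and we may take $T=\exp(c\eps^{-p(p-1)})$. If $p>\pS(n)$, then $N_\infty<\infty$ and we may take $T=\infty$. By Proposition \ref{prop:app}, $u=u_0+w$ is an energy solution.
\end{proof}

We record two bounds for this solution, valid for $T_1\le T$:
\begin{equation}\label{eq:cons}
\iint_{t\le T_1}|u|\les\eps\,T_1^{m+2-1/p},\qquad\iint_{t\le T_1}\jx^{-m}|u|^p\les\eps^p .
\end{equation}
Both follow from $[u]_J\les\eps J^{-1/p}$ and H\"older's inequality. For the second, the contribution of $Q_{J,K}$ is $O(\eps^pK^{-\kappa_p})$ if $J\le K/4$, and $O(\eps^p(K^{-\kappa_p}\ln(2K)+K^{np/q-mp}))$ otherwise. These are summable, because $q>\pS(n)+1>n/m$.

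\section{The proof of Theorem \ref{thm:2}: oscillating damping}

Now $V=0$, and $\nu:=\frac2{p-1}-m>0$ because $p<\pC(n)$. As $f$ and $g$ are real and not both zero, there is $\tau>0$ such that $\hat g+i\tau\hat f$ does not vanish identically on $|\xi|=\tau$. After rescaling the equation we may assume $\tau=1$.

Let $\sigma>0$ be small, depending only on $n$ and $p$, and let $M=\lceil1/(\sigma\nu)\rceil$. For a large parameter $J$ put
\begin{gather*}
\Lambda=J^\sigma,\qquad\delta=\Lambda^{-1/M},\qquad K_j=\Lambda^{2j}J,\qquad L_j=\Lambda^jJ,\qquad\theta_j=\Lambda^{-j},\\
T=JK_{M+1},\qquad\eps=J^{-\nu/2},\qquad s=i+1/J .
\end{gather*}
Thus $L_j^2=JK_j$ and $L_j=\theta_jK_j$. In this section an exponent $C$ in $\Lambda^C$ depends only on $n$ and $p$, while implicit constants may depend on everything except $J$. A quantity is \emph{negligible} if it is $O(J^{-N})$ for every $N$.

Write $x=(x_1,x')$. Let $z_1=0$ and $z_j=-(K_j/\Lambda)e_1$ for $j\ge2$, and put
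\[
\rho_j=|x-z_j|,\qquad\phi_j=\rho_j-|z_j| .
\]
Fix a smooth $b(z,Y)\ge0$ on $\R\times\R^{n-1}$ which is positive exactly on $\{1<z<2,\ 1<|Y|<4\}$. Define
\begin{equation}\label{eq:D1}
D_1=\sum_{j=1}^M\frac\delta{K_j}\,b\Big(\frac{x_1}{K_j},\frac{x'}{L_j}\Big)\big(2+2\cos(\phi_j-\phi_{j+1})\big).
\end{equation}

\begin{prop}\label{prop:lens}
Let $0\le D_0\in C_c^\infty(\R^n)$ vanish on $B_R$. For a suitable choice of the $x_1$-axis there are arbitrarily large $J$ such that \eqref{eq:main}, with $D=D_0+D_1$, has no energy solution on $[0,T)$.
\end{prop}

This implies Theorem \ref{thm:2}. Indeed, define $\beta>1$ by $\delta=K_M^{-2(\beta-1)}$; it does not depend on $J$. Then $D_1\ge0$ is supported in $J\le r\le3K_M$, and $\sup\jx^\beta|\pa^\alpha D_1|\to0$ as $J\to\infty$ for each $\alpha$. Apply the proposition repeatedly, taking for $D_0$ the sum of the terms already constructed, and choosing each new $J$ larger than the previous $T+R$. Later terms do not affect the earlier solutions, by the support condition. Since $T$ is a fixed power of $1/\eps$, the sum of all the terms has the required properties.

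To prove the proposition, suppose that an energy solution $u$ exists on $[0,T)$.

\subsection{A priori bounds}

Fix an integer $k\ge2p'$. Let $\chi_T=\chi(t/T)^k$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes near $1$. Testing the equation with $\chi_T$ and using H\"older's inequality gives
\begin{equation}\label{eq:crude}
\iint\chi_T|u|^p+\chi(t/T)^{k-2}|u|\les T^{n+1}.
\end{equation}
Put
\[
U(x)=\int\chi_Te^{-t/J}|u|\,dt,\qquad F(x)=\int\chi_Te^{-t/J}|u|^p\,dt .
\]
By \eqref{eq:crude} and the support condition, $\int e^{r/J}(U+F)\les T^{n+1}$.

Let $v\in C_c^\infty$ be supported in $r\les K_{M+1}$, with $|v|\le J^{O(1)}e^{r/J}$. Test the equation with $\chi_Te^{-st}v$. The terms containing derivatives of $\chi_T$ are negligible by \eqref{eq:crude}. Hence, up to a negligible error,
\begin{equation}\label{eq:test}
\eps\Big|\int(g+sf)v\Big|\le\int U|P(s)v|+\int F|v| .
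\end{equation}

\begin{lem}\label{lem:box}
For $1\le j\le M$ let $\mathcal Q_j=\{K_j/\Lambda\le x_1\le K_{j+1},\ |x'|\le\Lambda^2L_j\}$. Then
\[
\int_{\mathcal Q_j}e^{x_1/J}\big(F+L_j^{-2}U\big)\les\Lambda^CL_j^{m-\nu}.
\]
\end{lem}

\begin{proof}
Let $\varphi$ be a cutoff adapted to $\mathcal Q_j$, equal to $1$ there and supported in $x_1\ge K_j/(2\Lambda)$. As $D\les1/r$,
\[
|P(1/J)(e^{x_1/J}\varphi^k)|\les\Lambda L_j^{-2}e^{x_1/J}\varphi^{k-2}.
\]
Put $\mathsf F=\int Fe^{x_1/J}\varphi^k$ and $\mathsf U=\int Ue^{x_1/J}\varphi^{k-2}$. Testing with $\chi_Te^{(x_1-t)/J}\varphi^k$ gives $\mathsf F\les\Lambda L_j^{-2}\mathsf U$, up to a negligible error. Since $t\ge x_1-R$ on $\supp u$, H\"older's inequality gives $\mathsf U\les\mathsf F^{1/p}(\Lambda^CL_j^{n+1})^{1/p'}$. The lemma follows, because $n+1-2p'=m-\nu$.
\end{proof}

\subsection{Construction of the test function}

For $a\in C_c^\infty(\{\frac14<|\xi|<5\})$ define the beam
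\[
v_j[a]=e^{s\phi_j}(\theta_j\rho_j)^{-m}\,a\Big(\frac{x'}{\theta_j(x_1+|z_j|)}\Big),\qquad x_1>0 .
\]
Polar coordinates about $z_j$ give
\begin{equation}\label{eq:beam}
|v_j[a]|+(\theta_j\rho_j)^2|(s^2-\Delta)v_j[a]|\les(\theta_j\rho_j)^{-m}e^{x_1/J},\qquad0<x_1\le K_j .
\end{equation}
Here we used that $0\le\phi_j-x_1\les J$ on the support. The next lemma continues a beam backwards through one layer of the damping.

\begin{lem}\label{lem:step}
Let $1\le j\le M$, and let $a_{j+1}\to a_{j+1}^*$ in $C_c^\infty(\{\frac14<|\xi|<5\})$ as $J\to\infty$. There is a smooth function $v$, equal to $v_{j+1}[a_{j+1}]$ for $x_1\ge2K_j$ and to $v_{j+1}[\tilde a_{j+1}]-\delta v_j[a_j]$ for $0<x_1\le K_j$, with the following properties. In the slab $K_j\le x_1\le2K_j$ it is supported in $|x'|\le6L_j$, and
\begin{equation}\label{eq:slab}
|v|+L_j^2|P(s)v|\les L_j^{-m}e^{x_1/J}.
\end{equation}
Moreover, $\tilde a_{j+1}\to a^*_{j+1}$ and $a_j\to a_j^*$ in the same space, where
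\begin{equation}\label{eq:aj}
a_j^*(\xi)=\frac12\int_1^2z^m\,b(z,z\xi)\,e^{-z|\xi|^2/2}\,a_{j+1}^*(z\xi)\,dz .
\end{equation}
\end{lem}

\begin{proof}
With $X_\phi=2\nabla\phi\cdot\nabla+\Delta\phi$ we have
\begin{equation}\label{eq:WKB}
P(s)(e^{s\phi}A)=e^{s\phi}\big(s^2(1-|\nabla\phi|^2)A-sX_\phi A+sDA-\Delta A\big).
\end{equation}
Put $\Phi=\phi_j-\phi_{j+1}$, and note that $e^{\pm i\Phi}=e^{\pm s\Phi}e^{\mp\Phi/J}$. We first take $v=e^{s\phi_j}A+e^{s\phi_{j+1}}B$, where
\begin{equation}\label{eq:coupled}
K_jX_{\phi_j}A=\delta b\,(2A+e^{-\Phi/J}B),\qquad K_jX_{\phi_{j+1}}B=\delta b\,(2B+e^{\Phi/J}A),
\end{equation}
with $A=0$ and $e^{s\phi_{j+1}}B=v_{j+1}[a_{j+1}]$ for $x_1\ge2K_j$.

Use the variables $z=x_1/K_j$ and $Y=x'/L_j$. As $J\to\infty$,
\[
\frac{\phi_j-x_1}J\to\frac{|Y|^2}{2z},\qquad\frac{\phi_{j+1}-x_1}J\to0,\qquad
\frac{\theta_j\rho_j}{L_j}\to z,\qquad\frac{\theta_{j+1}\rho_{j+1}}{L_j}\to1,
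\]
locally uniformly with all derivatives. Consequently
\[
K_jX_{\phi_j}\to2\pa_z+\frac2zY\cdot\nabla_Y+\frac{2m}z,\qquad K_jX_{\phi_{j+1}}\to2\pa_z .
\]
So \eqref{eq:coupled} is a linear symmetric hyperbolic system for $(L_j^mA/\delta,\,L_j^mB)$ on $1\le z\le2$, whose coefficients and data converge in $C^\infty$. Its solution converges in $C^\infty$ as well. Since $\delta\to0$, the limit is $(A^*,a_{j+1}^*(Y))$, where
\[
\Big(2\pa_z+\frac2zY\cdot\nabla_Y+\frac{2m}z\Big)A^*=b\,e^{-|Y|^2/(2z)}a_{j+1}^*(Y),\qquad A^*|_{z=2}=0 .
\]
For $x_1\le K_j$ we continue $A$ and $B$ by the free transport equations, which produces two beams. Integrating the last equation along $Y=z\xi$ gives \eqref{eq:aj}. The support statements hold because $A$ and $B$ live on rays that meet $\supp b$ or the support of the given beam.

By \eqref{eq:WKB} and \eqref{eq:coupled}, $P(s)v$ is $O(L_j^{-m-2}e^{x_1/J})$ in the slab, apart from two terms $K_j^{-1}L_j^{-m}e^{s\psi}c$. Here $\psi=2\phi_j-\phi_{j+1}$ or $\psi=2\phi_{j+1}-\phi_j$, and $c(z,Y)$ is bounded in $C^\infty$ and supported in $\supp b$. For both phases,
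\[
1-|\nabla\psi|^2=-2|\nabla\Phi|^2,\qquad(K_j/J)|\nabla\Phi|^2\to|Y|^2/z^2,
\]
and the limit is at least $\frac14$ on $\supp b$. We remove each of the two terms by adding to $v$ the corrector
\[
\frac{K_j^{-1}L_j^{-m}e^{s\psi}c}{2s^2|\nabla\Phi|^2}=O\big(J^{-1}L_j^{-m}e^{x_1/J}\big).
\]
By \eqref{eq:WKB}, the new error is $O((JK_j)^{-1}L_j^{-m}e^{x_1/J})$. This proves \eqref{eq:slab}.
\end{proof}

Start with a fixed $a_{M+1}\ge0$ that is positive for $1<|\xi|<2$. Apply the lemma for $j=M,\dots,1$, multiplying the $j$-th function by $(-\delta)^{-j}$. By \eqref{eq:aj}, every $a_j^*$ is nonnegative and is positive for $1<|\xi|<2$. We join the pieces along the beams $(-\delta)^{1-j}v_j[a_j]$. All coefficients are at most $\delta^{-M}=\Lambda$ in absolute value. It remains to cut off the loose ends.

\emph{The outermost beam} is cut off in $2K_M\le x_1\le3K_M$. This adds $O(\Lambda JL_M^{-m-2}e^{x_1/J})$ to $P(s)v$.

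\emph{Each beam $v_{j+1}[\tilde a_{j+1}]$} is cut off in $K_j/\Lambda\le x_1\le2K_j/\Lambda$, before it meets another layer. There $|x'|\simeq L_j$, so $r-x_1\gtrsim\Lambda J$. Since $\int e^{r/J}U\les T^{n+1}$, the effect of this cutoff in \eqref{eq:test} is negligible.

\emph{The innermost beam $v_1[a_1]$} is continued to the origin by an exact solution. Put
\[
v^0(x)=\Big(\frac s{2\pi\theta_1}\Big)^m\int_{\omega\in\mathbb S^{n-1},\ \omega_1>0}e^{sx\cdot\omega}\,a_1\Big(\frac{\omega'}{\theta_1\omega_1}\Big)\,d\omega,\qquad
v^{\rm in}=v^0-G_0(s)(sD_0v^0),
\]
where $G_0(s)=(s^2-\Delta+sD_0)^{-1}$. Then $P(s)v^{\rm in}=0$ for $r<K_1$.

For $r\le K_1$ we apply stationary phase to $v^0$, with phase $x\cdot\omega$ and with the factor $e^{(x\cdot\omega-r)/J}$ included in the amplitude. Each derivative of the amplitude costs at most $\Lambda^2$. The stationary point $\omega=x/r$ gives the leading term $v_1[a_1]$, and the term from $\omega=-x/r$ carries the factor $e^{-r/J}$. Next, $v^{\rm in}-v^0$ is the free resolvent of a function with fixed compact support, bounded in $L^2$ by Lemma \ref{lem:LE}. By the formula for the free kernel and elliptic regularity, it is $O(\jx^{-m}e^{-r/J})$ together with its gradient. Therefore
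\begin{align}
|v^{\rm in}|&\les\Lambda^C\jx^{-m}e^{r/J},&&r\le K_1,\label{eq:in1}\\
|v^{\rm in}-v_1[a_1]|+|\nabla(v^{\rm in}-v_1[a_1])|&\les\Lambda^CJ^{-m-1}e^{r/J},&&K_1/4\le r\le K_1/2 .\label{eq:in2}
\end{align}
We replace $v_1[a_1]$ by $\chi_1v^{\rm in}+(1-\chi_1)v_1[a_1]$, where $\chi_1$ equals $1$ for $r\le K_1/4$ and $0$ for $r\ge K_1/2$. This completes the definition of $v\in C_c^\infty$.

\subsection{The contradiction}

\emph{The left side of \eqref{eq:test}.} Let $y_s=G_0(s)(g+sf)$ and $h_s=g+sf-sD_0y_s$. By symmetry of $G_0$,
\[
\int(g+sf)v=\int h_sv^0 .
\]
By Lemma \ref{lem:LE}, along a sequence $J\to\infty$ we have $y_s\to y$ and $h_s\to h$ weakly in $L^2_{\rm loc}$. Here $y$ is the outgoing solution of $(-\Delta-1)y=h=g+if-iD_0y$.

Suppose that $\hat h$ vanished on the unit sphere. By Rellich's theorem $y$ would have compact support, and by unique continuation it would be supported in $\overline{B_R}$. Then $h=g+if$, contrary to our normalization $\tau=1$. So we can choose the $x_1$-axis such that $\int he^{ix_1}\ne0$; note that $h_s$ does not depend on this choice. As
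\[
\theta_1^{-m}v^0\to\Big(\frac i{2\pi}\Big)^me^{ix_1}\int a_1^*\,d\xi
\]
locally uniformly, the left side of \eqref{eq:test} is $\gtrsim\eps\Lambda^{-m}$ along our sequence.

\emph{The outer terms on the right side.} Every beam and every layer lies in one of the boxes $\mathcal Q_j$, and $\theta_l\rho_l\gtrsim L_j$ on each beam $v_l$ assigned to $\mathcal Q_j$. By \eqref{eq:beam}, \eqref{eq:slab} and Lemma \ref{lem:box}, these terms contribute at most
\[
\Lambda^C\Big(\sum_{j\le M}L_j^{-\nu}+JL_M^{-\nu}\Big)\les\Lambda^CJ^{-\nu}.
\]
The last step uses $M\sigma\nu\ge1$.

\emph{The inner terms on the right side.} These come from $\chi_1v^{\rm in}$ and from $[\Delta,\chi_1](v^{\rm in}-v_1[a_1])$, which are supported in $r\le K_1/2$. The times $t\ge K_1-R$ are negligible, by \eqref{eq:crude}. For earlier times $D=D_0$ on $\supp u$. By Proposition \ref{prop:app}, $u$ then coincides with the solution constructed in Section 4 for the damping $D_0$. That solution exists long enough, since $K_1$ is a power of $1/\eps$. By \eqref{eq:cons}, \eqref{eq:in1} and \eqref{eq:in2}, the inner terms contribute at most $\Lambda^C(\eps^p+\eps J^{-1/p})$.

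Dividing \eqref{eq:test} by $\eps=J^{-\nu/2}$, we obtain
\[
1\les J^{C\sigma}\big(J^{-\nu/2}+J^{-\nu(p-1)/2}+J^{-1/p}\big),
\]
where $C$ depends only on $n$ and $p$. For small $\sigma$ this fails as $J\to\infty$. Proposition \ref{prop:lens} and Theorem \ref{thm:2} are proved. \qed

\appendix
\section{Energy regularity and uniqueness}

Let $p$ and $q$ be as in Section 4. For $F\in L^{q'}_{\rm loc}$ supported in a forward cone, $P^{-1}F$ is characterized by $\iint hP^{-1}F=\iint F\psi$. Here $h$ is any test function, and $\psi$ is the backward energy solution of the adjoint equation with source $h$; note that $H^1\subset L^q$. In particular, an energy class solution of $Pw=F$ with zero data equals $P^{-1}F$.

\begin{prop}\label{prop:app}
Assume \eqref{eq:decay} and \eqref{eq:symbol}. The function $u$ constructed in Section 4 is an energy solution, and it is the only one.
\end{prop}

\begin{proof}
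We work on a bounded time interval, so all supports are bounded. Let $q_*=\frac{2(n+1)}{n-1}$, and on a subinterval $I$ put
\[
\|u\|_{\mathcal S}=\|(u,u_t)\|_{C(I,H^1\times L^2)}+\|u\|_{L^{q_*}(I,W^{1/2,q_*})} .
\]
The Strichartz estimates for the free equation \cite{KT} bound this norm by the energy of the data plus the norm of the source in $L^1L^2+L^{q_*'}W^{1/2,q_*'}$. If $I$ is short, the term $Du_t+Vu$ is absorbed in $L^1L^2$, so the same estimate holds for $P$. The fractional chain rule \cite{CW} gives
\[
\big\||u|^p\big\|_{L^{q_*'}W^{1/2,q_*'}}\les\|u\|_{L^{q_0}(I\times\R^n)}^{p-1}\|u\|_{L^{q_*}W^{1/2,q_*}},\qquad q_0=\tfrac{(n+1)(p-1)}2<q .
\]
The Picard iterates $u_k=u_0+\Phi^k(0)$ are bounded in $L^q$, so their $L^{q_0}$ norms are uniformly small on short intervals. On each such interval $\|u_{k+1}\|_{\mathcal S}$ is at most $\frac12\|u_k\|_{\mathcal S}$ plus a multiple of the initial energy of $u_{k+1}$. By induction over finitely many intervals, the $u_k$ are bounded in $\mathcal S$. Hence $u\in L^{q_*}W^{1/2,q_*}$ and $|u|^p\in L^{q_*'}W^{1/2,q_*'}$. It follows that $u=u_0+P^{-1}|u|^p$ lies in $C H^1\cap C^1L^2$.

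Let $\tilde u$ be another energy solution. It is locally in $L^q$ by Sobolev's inequality, and $u-\tilde u=P^{-1}(|u|^p-|\tilde u|^p)$. Suppose that the two solutions agree up to the start of $I$. Proposition \ref{prop:Str} gives, on $I\times\R^n$,
\[
\|u-\tilde u\|_{L^q}\les\big\||u|+|\tilde u|\big\|_{L^{q_1}}^{p-1}\|u-\tilde u\|_{L^q},\qquad q_1=\tfrac{(p-1)q}{q-2}<q .
\]
The first factor on the right is small if $I$ is short. So $u=\tilde u$.
\end{proof}

\end{document}
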